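\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\val}{val}

\title{Quantum Superintegrable St\"ackel Systems in $n\ge 3$ Dimensions:\\ Elliptic and Parabolic Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Schr\"odinger operators with smooth potential that separate in ellipsoidal, paraboloidal or sphero-conical coordinates in dimension $n\ge3$ and have an additional integral of motion of any order. One such integral forces the potential to belong to the Smorodinsky--Winternitz family given by the Richelot addition theorem. In particular, these coordinates admit no purely quantum superintegrable potentials. For $n\geq4$, in ellipsoidal and sphero-conical coordinates, one additional symmetry at a single energy is enough.
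\end{abstract}

\section{Introduction}

A Schr\"odinger operator $H_1$ on an $n$-dimensional manifold is integrable if it belongs to a family $H_1,\dots,H_n$ of algebraically independent commuting differential operators. It is superintegrable if it also commutes with an operator independent of this family. Operators commuting with $H_1$ are called integrals of motion.

In \cite{ts12} Tsiganov listed classical systems on the plane that separate in elliptic or parabolic coordinates and whose angle variables obey a known addition theorem. In higher dimensions the Richelot addition theorem produces the Smorodinsky--Winternitz potentials \cite{ts10}, see also \cite{bs05,ev90,kkm07}. This method gives sufficient conditions. It does not decide whether an integral of high order can exist for some other reason.

In quantum mechanics other reasons do occur. In Cartesian and polar coordinates, third-order integrals already lead to $\hbar$-dependent potentials expressed by elliptic functions and Painlev\'e transcendents \cite{gr04,mw19}. In parabolic coordinates on the plane, third-order integrals give nothing new \cite{ppw12}. In elliptic coordinates they force the potential to satisfy linear equations, which were left unsolved in \cite{mps15}. For $n\ge3$, the published classifications known to us for these coordinates concern second-order integrals \cite{ev90,kkm07}.

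Our purpose is to settle the quantum problem in every dimension $n\ge3$, for integrals of every order. We assume only that the potential is smooth and separable on an open set, and that it has one additional integral there. The proof rests on the fact that such an integral must have a pole where two separation coordinates meet. We also use the linear compatibility condition of \cite{mps15,pw15}, and a trivial monodromy argument of the kind familiar from the theory of Darboux transformations \cite{dg86}.

\section{The St\"ackel systems}

Let $f$ be a real polynomial of degree $d\in\{n-1,n,n+1\}$ with simple roots $a_1,\dots,a_d$. Let $q_1,\dots,q_n$ range over disjoint open intervals $I_1,\dots,I_n$ on which $f\ne0$, and put
\[
u(\lambda)=\prod_{i=1}^n(\lambda-q_i),\qquad \rho(\lambda)=\prod_{i=3}^n(\lambda-q_i),\qquad
g=\sum_{i=1}^n\frac{u'(q_i)}{f(q_i)}\,dq_i^2 .
\]
The metric $g$ has constant curvature \cite{bkm22,kal86}. The functions
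\begin{equation}\label{cart}
x_\alpha=\mathrm{const}\cdot\sqrt{u(a_\alpha)},\qquad \alpha=1,\dots,d,
\end{equation}
are Cartesian coordinates if $d=n$, and ambient coordinates on a sphere if $d=n+1$. If $d=n-1$, they are completed to Cartesian coordinates by an affine function $x_n$ of $\sum q_i$. The $x_\alpha$ may be complex, so the signature is arbitrary.

For smooth complex-valued functions $U_i$ on $I_i$, the separated relations
\[
L_i=D_i^2+U_i(q_i)=\sum_{k=1}^n q_i^{\,n-k}H_k,\qquad D_i=\sqrt{f(q_i)}\,\frac{\partial}{\partial q_i},
\]
define commuting operators $H_1,\dots,H_n$. The first of them is
\[
H_1=\sum_{i=1}^n\frac{L_i}{u'(q_i)}=\nabla^2+V,\qquad V=\sum_{i=1}^n\frac{U_i(q_i)}{u'(q_i)} .
\]
The factor $-\hbar^2$ has been absorbed in $V$, so the potential may depend on $\hbar\neq0$ in any way.

We consider differential operators $F$ with smooth coefficients on $I_1\times\dots\times I_n$ in two settings.
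\begin{itemize}
\item[(A)] $F$ is an integral if $[H_1,F]=0$. It is \emph{additional} if it is not a polynomial in $H_1,\dots,H_n$.
\item[(B)] A number $E$ is fixed, and $F$ is an integral if $(H_1-E)F=F'(H_1-E)$ for some operator $F'$. Operators are taken modulo left multiples of $H_1-E$, and $F$ is \emph{additional} if it is not congruent to a polynomial in $H_2,\dots,H_n$.
\end{itemize}

\begin{theorem}
Let $n\ge3$ in setting {\rm(A)}, and let $n\ge4$, $d\ge n$ in setting {\rm(B)}. An additional integral exists if and only if there is a polynomial $Q$ such that
\begin{equation}\label{rich}
U_1=U_2=\dots=U_n=\frac{Q(\lambda)}{f(\lambda)},\qquad \deg Q\le 2n .
\end{equation}
\end{theorem}

Condition \eqref{rich} says that the classical separated relations define one hyperelliptic curve of degree at most $2n$. This is the situation of the Richelot addition theorem \cite{ts10}. Necessity is proved in Sections~\ref{s3}--\ref{s5}. Sufficiency is known, and the integrals are recalled in Sections~\ref{s6} and~\ref{s7}.

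In setting (B) we replace $U_i$ by $U_i-Eq_i^{n-1}$, which preserves \eqref{rich}, and so assume $E=0$. Put $\ell=n-1$ in (A) and $\ell=n-2$ in (B). From now on $h(\lambda)=\sum h_k\lambda^{n-k}$ is an arbitrary polynomial of degree at most $\ell$. The hypotheses of the Theorem read
\begin{equation}\label{hyp}
\ell\ge2,\qquad d+\ell\ge 2n-2 .
\end{equation}

Let $\xi_i=\sqrt{f(q_i)}\,p_i$ and $K_k$ be the principal symbols of $D_i$ and $H_k$. The $\xi_i^2$ are independent linear combinations of the $K_k$. Hence every operator has a unique normal form, a sum of terms $A(q)D^\varepsilon H_1^{m_1}\cdots H_n^{m_n}$ with $\varepsilon\in\{0,1\}^n$. If $L_i\psi_i=h(q_i)\psi_i$ for all $i$, then
\begin{equation}\label{nf}
\Psi=F(\psi_1\cdots\psi_n)=\sum_\varepsilon A_\varepsilon(q,h)\,D^\varepsilon(\psi_1\cdots\psi_n),
\end{equation}
where the $A_\varepsilon$ are polynomials in the coefficients of $h$. The operator $F$ is an integral exactly when, for all such products,
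\begin{equation}\label{main}
\sum_{i=1}^n\frac{\bigl(L_i-h(q_i)\bigr)\Psi}{u'(q_i)}=0 .
\end{equation}

Let $F$ have order $m$, and let $A^{\rm top}_\varepsilon$ be the part of $A_\varepsilon$ of degree $(m-|\varepsilon|)/2$ in $h$. The principal symbol of $F$ is
\[
G=\sum_\varepsilon A_\varepsilon^{\rm top}(q,K)\,\xi^\varepsilon .
\]
In setting (B) symbols are considered on the cone $K_1=0$. We have $\{K_1,G\}=0$, and we call $G$ \emph{trivial} if it commutes with all $K_k$.

A trivial symbol is a polynomial in the $K_k$. Indeed, on a level set $K_k=h_k$ we have $\xi_i=\pm\sqrt{h(q_i)}$, and each term $A^{\rm top}_\varepsilon\xi^\varepsilon$ is independent of $q$. If $\varepsilon_i=1$, the square of this term is divisible by $h(\lambda)$ for every $\lambda\in I_i$, so it vanishes. After subtracting a polynomial in the $H_k$, we may therefore assume that an additional integral has a nontrivial symbol.

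\section{The symbol of an additional integral}\label{s3}

In this section we need only $n\ge3$, and not \eqref{hyp}. The word ``generic'' means outside a countable union of proper algebraic subsets.

On a generic level set $K_k=h_k$, the points $P_i=(q_i,y_i)$ with $y_i=f(q_i)p_i$ lie on the curve
\[
C:\quad y^2=f(\lambda)h(\lambda).
\]
Its genus is positive, because $d+\ell\ge 2n-3\ge3$. The Hamiltonian vector fields $X_k$ of the $K_k$ and the angle variables $\omega_k$ are given by
\begin{equation}\label{X}
X(\lambda)=\sum_k X_k\lambda^{n-k}=\sum_i \prod_{j\ne i}\frac{\lambda-q_j}{q_i-q_j}\;2y_i\partial_i,\qquad
\omega_k=\sum_i\int^{P_i}\frac{\lambda^{n-k}d\lambda}{2y},
\end{equation}
where $\partial_i=\partial/\partial q_i$ at fixed $h$. Thus $X_k=\partial/\partial\omega_k$.

If $X_1G=0$, then $X(\lambda)G$ has degree at most $n-2$ in $\lambda$. It can therefore be interpolated from any $n-1$ of the nodes $q_i$:
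\begin{equation}\label{omit}
X(\lambda)G=\sum_{i\ne l}\ \prod_{j\ne i,l}\frac{\lambda-q_j}{q_i-q_j}\;2y_i\partial_iG\qquad\text{for each } l .
\end{equation}

The symbol $G$ is a Killing tensor in (A) and a conformal Killing tensor in (B). On a space of constant curvature with $n\ge3$, such tensors are polynomials in Killing vector fields \cite{th86} and in conformal Killing vector fields \cite{ea05}, respectively. By \eqref{cart},
\[
G=\sum_{S\subset\{1,\dots,d\}}x_SG_S,\qquad x_S=\prod_{\alpha\in S}x_\alpha .
\]
Here $G_S$ is symmetric in the pairs $(q_i,p_i)$, and its coefficients are rational with poles only at $q_i=q_j$ and $q_i=a_\alpha$. The reflections $x_\alpha\to-x_\alpha$ preserve all $K_k$, so each $x_SG_S$ commutes with $K_1$.

\begin{lemma}\label{l1}
Let $G$ be nontrivial. Continue it along any path to a point where $q_1=q_2$, the coordinates $q_2,\dots,q_n$ are distinct, and no $f(q_i)$ vanishes.
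\begin{itemize}
\item[\rm(i)] Some coefficient of the $A_\varepsilon^{\rm top}$ has a pole along $q_1=q_2$.
\item[\rm(ii)] For generic $h$, $q_3,\dots,q_n$, the function $G$ is regular along $q_1=q_2$, $y_1=y_2$. For some choice of the signs of the $y_i$ with $y_1=-y_2$, we have
\begin{equation}\label{pole}
G=c\left(\frac{y_2}{\rho(q_2)(q_1-q_2)}\right)^{k}\bigl(1+O(q_1-q_2)\bigr),
\end{equation}
where $k\ge1$ and $c\neq0$ does not depend on $q_2$.
\item[\rm(iii)] The derivative $\partial G/\partial p_1$ does not vanish identically on $p_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose there is no pole. The functions $\prod_{\alpha\in S}\sqrt{q_3-a_\alpha}$ are linearly independent over the rational functions of $q_3$. Hence no $G_S$ has a pole along $q_1=q_2$, nor, by symmetry, along any diagonal.

Take $S$ such that $x_SG_S$ is nontrivial, and put $\Gamma=(x_SG_S)^2$. On a generic level set, $\Gamma$ is a nonconstant polynomial in $q_i$, $y_i$, $1/f(q_i)$. So there are finite-dimensional spaces $\mathcal E_l$ of rational functions on $C$ such that $\Gamma$, as a function of $P_l$ alone, lies in $\mathcal E_l$. Formula \eqref{omit} does not differentiate in $P_l$, so all iterated derivatives of $\Gamma$ along the $X_k$ have the same property.

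These derivatives therefore span a subspace of $\mathcal E_1\otimes\dots\otimes \mathcal E_n$. It is a finite-dimensional space of functions of $\omega_2,\dots,\omega_n$, closed under differentiation. Such a space contains the exponential of a nonzero linear form, or a nonconstant affine function. Freezing $P_2,\dots,P_n$, we obtain a polynomial $b\ne0$ of degree at most $n-2$ and a rational function $Z$ on $C$ with
\[
\frac{b\,d\lambda}{y}=dZ\qquad\text{or}\qquad \frac{b\,d\lambda}{y}=\frac{dZ}{Z}.
\]

In the first case $Z$ has no finite poles, and its odd part is $Z_1(\lambda)y$ with a polynomial $Z_1$. Then $b=Z_1'fh+\frac12Z_1(fh)'$ has degree at least $2n-4>n-2$, which is impossible.

In the second case we can normalize $Z=Z_0+Z_1y$, where $Z_0$, $Z_1$ are nonzero polynomials and $Z_0^2-Z_1^2fh=1$. For fixed degrees this is an algebraic condition. Since it can be met for generic $h$, we may choose $Z$ locally holomorphic in $h$. Vary one root $r$ of $h$, keeping the other roots and the leading coefficient fixed. The function $\partial_r\log Z$, taken at fixed $\lambda$, is odd and rational on $C$. It is bounded at infinity and has at most one simple pole, at $\lambda=r$. As $C$ has positive genus, this function is zero. So $Z_0$ is independent of $r$, and $Z_0(r)^2=1$ for all $r$ in an open set. Then $Z_1=0$, a contradiction.

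(ii) By (i), $G$ has a pole for some choice of signs. The equation $X_1G=0$ reads
\begin{equation}\label{transp}
\frac{y_1}{\rho(q_1)}\partial_1G-\frac{y_2}{\rho(q_2)}\partial_2G=-(q_1-q_2)\sum_{i\ge3}\frac{y_i\partial_iG}{u'(q_i)} .
\end{equation}
If $G$ has a pole of order $k$, the right side has a pole of order at most $k-1$. When $y_1=y_2$ the left side has a pole of order $k+1$, so this case is excluded. When $y_1=-y_2$, the operator on the left annihilates $\tau=\int_{q_2}^{q_1}\rho\,d\lambda/y$ and is tangent to the diagonal. So the coefficient of $\tau^{-k}$ in $G$ is constant along the diagonal. This gives \eqref{pole}.

(iii) Suppose the derivative vanishes. At $p_1=0$, the number $r=q_1$ is a root of $h$, and $X(r)$ is proportional to $\partial/\partial p_1$. Thus, for an open set of $h$, the function $X(r)G$ vanishes on the hypersurface $P_1=(r,0)$ of the level set. This function is constant along $X_1$, which is transversal to the hypersurface, so it vanishes identically. But by \eqref{omit} with $l=2$ and by \eqref{pole}, the function $X(r)G$ has a pole of order $k+1$ whenever $\rho(r)\ne0$.
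\end{proof}

\section{Rationality of the potentials}\label{s4}

\begin{lemma}\label{l2}
Let $n\ge3$, and let $F$ be an additional integral.
\begin{itemize}
\item[\rm(i)] Near each point of a dense open subset of $I_i$, the function $U_i$ is analytic and satisfies a linear differential equation with polynomial coefficients.
\item[\rm(ii)] If the $U_i$ are such germs, then $F$ is analytic. It continues along every path that avoids the diagonals, the roots of $f$ and the singular points of these equations. Its coefficients and all their derivatives span a finite-dimensional space over any differential field containing all $q_i$, $\sqrt{q_i-a_\alpha}$ and $U_i$.
\item[\rm(iii)] Let $w$ be one of a system of local coordinates. Suppose that $V$ and the $x_\alpha$ are meromorphic on $w=0$, and that off this hypersurface $V$ is holomorphic and the coordinates are regular coordinates of the complexified space. Then the coefficients of $F$ are polynomials in $\log w$ with meromorphic coefficients.
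\end{itemize}
\end{lemma}

\begin{proof}
It is enough to treat setting (B), for all $n\ge3$ and all $d$. Indeed, in setting (A) the substitution $h_1=E$ in \eqref{nf} gives an integral of type (B), which is additional for generic $E$. The operator $F$ is recovered from finitely many values of $E$ by interpolation.

Choose conformally flat coordinates $z$. We take Cartesian coordinates if $d\le n$. If $d=n+1$ we take stereographic coordinates, and move the centre of projection when necessary. After conjugation by a power of the conformal factor $\Omega$, the operator $H_1$ becomes a multiple of $\nabla_z^2+W$, where $W=\Omega^2(V+\mathrm{const})$.

Modulo left multiples of this operator, $F=\sum_{j\le m}F_j(z,\partial_z)$, where $F_j(z,\pi)$ is a harmonic polynomial of degree $j$ in $\pi$. Let $\mathcal DF_j$ be the harmonic part of $\pi\cdot\partial_zF_j$. The determining equations have the form
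\begin{equation}\label{det}
\mathcal DF_j=S_j ,
\end{equation}
where $S_j$ is linear in $F_{j+1},\dots,F_m$ and their derivatives, and its coefficients are differential polynomials in $W$.

The solutions of $\mathcal DF_j=0$ are polynomials in $z$ of degree at most $2j$ \cite{ea05}. So the operator $\mathcal D$, which has constant coefficients, is injective on homogeneous polynomials of degree $2j+1$ in $z$. It follows that the derivatives of $F_j$ of order $2j+1$ are constant linear combinations of derivatives of $S_j$.

Thus the $F_j$ are obtained one after another by integrating closed $1$-forms, which proves (ii). It also proves (iii), because polynomials in $\log w$ with coefficients having poles only on $w=0$ form a ring closed under this integration.

For (i), note that $S_m=0$ and that $S_{m-1}$ does not involve $W$. Hence $F_m$ and $F_{m-1}$ are polynomial in $z$. Next,
\[
S_{m-2}=\tfrac12\,\partial_zW\cdot\partial_\pi F_m+\cdots ,
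\]
where the omitted terms are affine in $W$, free of its derivatives, and polynomial in $z$.

The symbol $\mathcal D(\zeta)$ is multiplication by $\zeta\cdot\pi$ modulo $\pi^2$. It is injective for $\zeta\ne0$, since $\pi^2$ is irreducible. The maximal minors of the augmented matrix $(\mathcal D(\zeta)\,|\,S)$ define homogeneous operators $R$ with constant coefficients such that $R\mathcal D=0$. For $\zeta\neq0$, all the $R(\zeta)S$ vanish only if $S$ lies in the image of $\mathcal D(\zeta)$.

Each equation $RS_{m-2}=0$ is a linear inhomogeneous relation between the $U_i$ and their derivatives, with algebraic coefficients. The coefficient of the highest derivative of $U_1$ is a nonzero multiple of $R(\zeta)(\zeta\cdot\partial_\pi F_m)$ with $\zeta=dq_1$. If it vanished for every $R$, then $\zeta\cdot\partial_\pi F_m$ would vanish on $\zeta\cdot\pi=\pi^2=0$. This contradicts Lemma~\ref{l1}(iii).

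Freezing $q_2,\dots,q_n$, we get a linear equation for $U_1$ with algebraic coefficients, nonsingular on a dense open set. There the derivatives of $U_1$ span a finite-dimensional space over $\mathbb C(q_1)$. The same applies to each $U_i$.
\end{proof}

From now on we assume \eqref{hyp}.

\begin{proposition}\label{p1}
Let the $U_i$ be germs as in Lemma~{\rm\ref{l2}(i)}, and let an additional integral exist. If $U_1$ and $U_2$ are continued along arbitrary paths to the same generic point $\lambda_0$, the resulting germs coincide.
\end{proposition}

\begin{proof}
Perturb the paths so that no two coordinates collide before the end, and continue $F$ along them. Put
\[
s_i=\int_{\lambda_0}^{q_i}\frac{d\lambda}{\sqrt f},\qquad w=s_1-s_2,\qquad s=\frac{s_1+s_2}{2},
\]
and denote $\partial_s$ by a prime. By Lemma~\ref{l2}(iii), the $A_\varepsilon$ are polynomials in $\log w$ with meromorphic coefficients. Let $w^{-k}(\log w)^l$ be the most singular term occurring in them. By Lemma~\ref{l1}(i) we have $k\ge1$.

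Multiplied by $q_1-q_2$, the operator in \eqref{main} becomes
\[
(1/\rho)'\,w\,\partial_w^2+(2/\rho)\,\partial_w\partial_s+\cdots ,
\]
where the omitted terms do not raise the order of the pole. So the coefficient $\Psi_0$ of $w^{-k}(\log w)^l$ in $\Psi$ satisfies $(k+1)(1/\rho)'\Psi_0=(2/\rho)\Psi_0'$. That is, $\rho^{(k+1)/2}\Psi_0$ does not depend on $s$.

The first jets of $\psi_3,\dots,\psi_n$ at a point are arbitrary. We therefore obtain a nonzero bilinear expression
\[
(A\psi_1+B\psi_1')\,\psi_2'-(\tilde A\psi_1+\tilde B\psi_1')\,\psi_2
\]
which is constant for all solutions of $\psi_i''=(h-U_i)\psi_i$. Its coefficients are holomorphic in $s$ and polynomial in $h$. Constancy means that $\chi=A\psi_1+B\psi_1'$ satisfies $\chi'=\tilde A\psi_1+\tilde B\psi_1'$ and $\chi''=(h-U_2)\chi$. So $(A,B)\ne(0,0)$, and with $\theta=U_1-U_2$,
\[
2A'+B''=\theta B,\qquad A''+2(h-U_1)B'+(h-U_1)'B=\theta A .
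\]

Suppose $\theta\not\equiv0$. Then $B\ne0$. Let $B_N$ be its highest homogeneous part in $h$, of degree $N$. By the first equation, the part $A_{N+1}$ of $A$ of degree $N+1$ does not depend on $s$. The second equation gives
\begin{equation}\label{exact}
A_{N+1}(h)\,\frac{\theta}{\sqrt h}=2\bigl(B_N\sqrt h\bigr)' .
\end{equation}
If $A_{N+1}=0$, then $B_N^2h$ is independent of $s$. It would be a nonzero polynomial divisible by infinitely many nonproportional linear forms $h(\lambda)$, which is impossible. So $A_{N+1}\neq0$.

Since $\ell\ge2$, we can take a generic $h$ with exactly two roots in a small disc. By \eqref{exact}, the integral of $\theta\,ds/\sqrt h$ over the boundary of the disc is zero. Let the two roots merge at a point. The integral tends to a nonzero multiple of the value of $\theta$ there. As the point is arbitrary, $\theta\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{p2}
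If an additional integral exists, then all $U_i$ are restrictions of one rational function $U$.
\end{proposition}

\begin{proof}
Take germs $U_i$ as in Lemma~\ref{l2}(i). Let $\mathbb E$ be a Picard--Vessiot extension of $\mathbb C(q_1)$, realized by germs, that contains $U_1$ and all $\sqrt{q_1-a_\alpha}$. An element of $\mathbb E$ fixed by the differential Galois group is rational \cite[Chapter~1]{ps03}. So let $\sigma$ belong to this group.

Let $\mathbb K$ be the field generated by $\mathbb E$ and the meromorphic germs in $q_2,\dots,q_n$. These two fields are linearly disjoint over $\mathbb C$. Hence $\sigma$ extends to a differential automorphism of $\mathbb K$ fixing the second of them.

By Lemma~\ref{l2}(ii), the function $1$, the coefficients of $F$ and all their derivatives span a finite-dimensional space over $\mathbb K$. Choose a basis $\varphi=(1,\varphi_1,\dots,\varphi_N)$. Then $d\varphi=\Lambda\varphi$, where $\Lambda$ is a matrix of $1$-forms over $\mathbb K$ with $d\Lambda=\Lambda\wedge\Lambda$. The matrix $\sigma\Lambda$ satisfies the same identity. So, near a point where $\sigma\Lambda$ is holomorphic, the system $d\tilde\varphi=(\sigma\Lambda)\tilde\varphi$ has a solution with first component $1$.

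The $\sigma$-semilinear map $\varphi\mapsto\tilde\varphi$ commutes with differentiation. It therefore takes $F$ to an integral for the potentials $\sigma U_1,U_2,\dots,U_n$. The symbol of this integral is $\sigma G$, which is nontrivial.

The germ $\sigma U_1$ satisfies the same linear equation as $U_1$. By Proposition~\ref{p1}, their continuations along a fixed path both equal the same branch of $U_2$. Hence $\sigma U_1=U_1$ for all $\sigma$, and $U_1$ is rational.

By Proposition~\ref{p1} again, applied to every pair of indices, all the germs in Lemma~\ref{l2}(i) belong to this rational function. Continuity extends the equality to the whole intervals.
\end{proof}

\section{Poles of the potentials}\label{s5}

Suppose that $fU$ is not a polynomial of degree at most $2n$. Then for some $j\ge1$, either $fU$ has a pole of order $j$ at a finite point $\lambda_*$, or $fU$ grows like $\lambda^{2n+j}$ at $\lambda_*=\infty$. There are two cases:
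\begin{gather*}
\text{Case 1:}\quad \lambda_*=\infty,\ \text{ or } f(\lambda_*)=0,\ \text{ or } j\ge3;\\
\text{Case 2:}\quad \lambda_*\ne\infty,\quad f(\lambda_*)\ne0,\quad j\le2 .
\end{gather*}
In each case we obtain a contradiction for
\[
G^{\rm odd}=\sum_{\varepsilon_1=1}A^{\rm top}_\varepsilon\xi^\varepsilon ,
\]
the part of $G$ that is odd in $p_1$. By Lemma~\ref{l1}(ii), its leading polar term on the diagonal is one half of that in \eqref{pole}.

\subsection{Case 1}

We let both $q_1$ and $q_2$ approach $\lambda_*$. Put $t=\lambda-\lambda_*$, or $t=1/\lambda$ if $\lambda_*=\infty$, and write $t_i=t(q_i)$.

The potential $V$ is the divided difference of $U$ at $q_1,\dots,q_n$. So it is symmetric and has no poles on the diagonals. Lemma~\ref{l2}(iii) then applies in the coordinates $w=\sqrt{t_1t_2}$, $t_1+t_2$, $q_3,\dots,q_n$.

Hence the $A_\varepsilon$ lie in the following ring. Take formal power series in $t_1^{1/2},t_2^{1/2}$ with coefficients holomorphic in $q_3,\dots,q_n$, invert $t_1$, $t_2$ and $t_1-t_2$, and adjoin $\log(t_1t_2)$. Let $\val$ denote the lowest total degree in $t_1,t_2$, where the logarithm has degree zero.

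With $D=\sqrt f\,\partial_\lambda$ and generic $h$, we have the following table.
\[
\begin{array}{l|c|c|c}
 & \lambda_*\ne\infty,\ f(\lambda_*)\ne0 & f(\lambda_*)=0 & \lambda_*=\infty\\ \hline
\val\sqrt U & -j/2 & -(j+1)/2 & -(2n+j-d)/2\\
\val D & -1 & -1/2 & 1-d/2\\
\val\sqrt h & 0&0&-\ell/2\\
\val\dfrac{y_2}{\rho(q_2)(q_1-q_2)} & -1&-1/2& n-1-(d+\ell)/2
\end{array}
\]
In each column the first entry is smaller than the second and the third. The fourth entry is nonpositive by \eqref{hyp}.

It follows that the Riccati equation $D\eta+\eta^2=h-U$ has two formal solutions $\eta=\pm\sqrt{-U}\,(1+\cdots)$ in $\mathbb C((t^{1/2}))$. Choose one of them for each of $q_1$, $q_2$, and substitute $D_i\psi_i=\eta_i\psi_i$ in \eqref{nf}. Then $\Psi=\Phi\psi_1\psi_2$, where
\[
\Phi=\sum_\varepsilon A_\varepsilon\,\eta_1^{\varepsilon_1}\eta_2^{\varepsilon_2}D_3^{\varepsilon_3}\cdots D_n^{\varepsilon_n}(\psi_3\cdots\psi_n).
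\]
Equation \eqref{main} becomes
\[
\frac{(D_1^2+2\eta_1D_1)\Phi}{\rho(q_1)}-\frac{(D_2^2+2\eta_2D_2)\Phi}{\rho(q_2)}
+(q_1-q_2)\sum_{i\ge3}\frac{\bigl(L_i-h(q_i)\bigr)\Phi}{u'(q_i)}=0 .
\]

Put $r=1+j/2$. The operator $\eta D/\rho$ has leading part $\pm\mathrm{const}\cdot t^{1-r}\partial_t$, which has degree $-r$. The terms $D_i^2/\rho(q_i)$ have higher degree, and the last sum raises the degree.

Let $\phi$ be the coefficient of the highest power of the logarithm in the leading form of $\Phi$. It is homogeneous of degree $e=\val\Phi$ and satisfies
\[
t_1^{1-r}\partial_{t_1}\phi=\pm\,t_2^{1-r}\partial_{t_2}\phi .
\]
So $\phi$ is a nonzero multiple of $(t_1^r\pm t_2^r)^{e/r}$. If $e<0$, this function is singular at $2r\ge3$ nonzero values of $(t_1/t_2)^{1/2}$. Our ring allows only the two values $\pm1$. Thus $\val\Phi\ge0$.

This holds for all four choices of $(\eta_1,\eta_2)$ and for all $\psi_3,\dots,\psi_n$. Solving for the $A_\varepsilon$ gives
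\[
\val A_\varepsilon\ge-(\varepsilon_1+\varepsilon_2)\val\sqrt U .
\]
The bound holds for every $h$, so it holds for $A^{\rm top}_\varepsilon$ as well. Since $\val\sqrt h>\val\sqrt U$, we get $\val G^{\rm odd}>0$.

On the other hand, the valuation of an element of our ring is at most that of its leading polar term on the diagonal. By \eqref{pole} and the last row of the table, $\val G^{\rm odd}\le0$. This excludes Case~1.

\subsection{Case 2}

Now only $q_1$ approaches $\lambda_*$. Put $s=\int_{\lambda_*}^{q_1}d\lambda/\sqrt f$, so that $D_1=\partial_s$.

Let $\mathcal B$ be the ring of holomorphic differential operators in $q_2,\dots,q_n$. In setting (A) we adjoin to it a central variable $E$, and in setting (B) we put $E=0$. Define
\[
\tilde H(\lambda)=E\prod_{i\ge2}(\lambda-q_i)+\sum_{i\ge2}\ \prod_{l\ne1,i}\frac{\lambda-q_l}{q_i-q_l}\,L_i .
\]
The coefficients of $\tilde H(\lambda)$ form a St\"ackel family in $n-1$ variables. So they commute, and those of $\lambda^0,\dots,\lambda^\ell$ are algebraically independent. Moreover,
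\begin{equation}\label{ode}
u'(q_1)(H_1-E)=\partial_s^2+U(q_1)-\tilde H(q_1).
\end{equation}

Modulo left multiples of $H_1-E$, we can write $F=A+B\,\partial_s$. By Lemma~\ref{l2}(iii), $A$ and $B$ belong to $\mathcal B((s))[\log s]$. The product of $\xi_1$ and the part of $B$ of order $m-1$ is $G^{\rm odd}$, where $E$ has order two.

The scalar equation $\psi''=(h-U)\psi$ has a regular singular point at $s=0$. Its exponents are $(1\pm\nu)/2$ with $\operatorname{Re}\nu\ge0$, and they do not depend on $h$. The coefficients of its Frobenius solutions are polynomials in $h$, and their Wronskian is a nonzero number.

Substituting $\tilde H$ for $h$ gives two formal solutions $\psi_\pm$ of \eqref{ode} with coefficients in $\mathcal B$. By the Wronskian identity, they are a basis of the right $\mathcal B$-module of formal solutions. Hence
\[
F\psi_+=\psi_+M_{++}+\psi_-M_{-+},\qquad F\psi_-=\psi_+M_{+-}+\psi_-M_{--},
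\]
with a matrix $M(F)$ over $\mathcal B$. The map $F\mapsto M(F)$ is an injective homomorphism on the ring of integrals whose coefficients are meromorphic in $s$ and polynomial in $\log s$. This ring has no zero divisors, because its ring of symbols has none. In setting (B) this uses the irreducibility of $K_1$.

We claim that $M_{-+}=0$ if $\nu\ne0$. If $\nu$ is not an integer, this follows by comparing exponents.

Let $\nu$ be a positive integer, and let $\delta=\partial/\partial\log s$. Then $\delta\psi_+=0$ and $\delta\psi_-=\psi_+\,c(\tilde H)$ for some polynomial $c$. To see that $c\ne0$, write
\[
h-U=\frac{\nu^2-1}{4s^2}+\sum_{i\ge1}v_is^{i-2}.
\]
The Frobenius recursion is $i(i-\nu)\chi_i=\sum_{l=1}^{i}v_l\chi_{i-l}$ with $\chi_0=1$, and $\nu c=\sum_{l=1}^{\nu}v_l\chi_{\nu-l}$. We have $i(i-\nu)<0$ for $0<i<\nu$. So every monomial $v_{i_1}\cdots v_{i_p}$ with $i_1+\dots+i_p=\nu$ occurs in $c$ with a nonzero coefficient.

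The coefficient $v_1$ is a number, while $v_2$ and $v_3$ are affine functions of $h$ with independent linear parts. There are three possibilities.
\begin{itemize}
\item If $\nu=1$, then $U$ has a simple pole and $c=v_1\ne0$.
\item If $\nu$ is even, the terms of $c$ of highest degree in $h$ come from $v_2^{\nu/2}$.
\item If $\nu=2l+1\ge3$, they come from $v_2^{l-1}v_3$ and $v_1v_2^l$, and cannot cancel.
\end{itemize}
So $c\ne0$.

The operator $\delta F$ is again an integral, since $H_1$ contains no logarithm. Applying $\delta$ to $F\psi_\pm$, we find $M(\delta F)=[N,M(F)]$, where the only nonzero entry of $N$ is $N_{+-}=c(\tilde H)$. Hence $M(\delta^2F)=-2NM(F)N$, and the square of this matrix is zero. As there are no zero divisors, $\delta^2F=0$. This means $c(\tilde H)M_{-+}c(\tilde H)=0$, and the claim follows.

Finally,
\[
B\,(\psi_-'\psi_+-\psi_+'\psi_-)=(F\psi_-)\psi_+-(F\psi_+)\psi_- .
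\]
By the claim, or directly if $\nu=0$, the right side contains only powers $s^e$ with $\operatorname{Re}e\ge1$, possibly multiplied by logarithms. So $B$ has no term of degree zero in $s$, and $G^{\rm odd}$ vanishes identically on $q_1=\lambda_*$. This contradicts \eqref{pole} near $q_1=q_2=\lambda_*$.

Case 2 is thus excluded, and the necessity of \eqref{rich} is proved.

\begin{remark}
For classical systems the same proof applies with two simplifications. Equation \eqref{transp}, now with $y_i^2=f(h-U_i)$, allows a pole only if $y_1=-y_2$ along the diagonal, which gives Proposition~\ref{p1} at once. In Case~1 the terms $D_i^2$ are absent and $\eta=\pm\sqrt{h-U}$, so that argument covers every $j\geq1$.
\end{remark}

\section{Elliptic coordinate system}\label{s6}

Put $P(\lambda)=\prod(\lambda-a_\alpha)$. Ellipsoidal coordinates in $\mathbb R^n$ are defined by
\[
1-\sum_{\alpha=1}^n\frac{x_\alpha^2}{\lambda-a_\alpha}=\frac{u(\lambda)}{P(\lambda)},\qquad f=4P .
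\]
Expand \eqref{rich} in partial fractions and take divided differences. The term $\lambda^n$ gives $\sum x_\alpha^2$ plus a constant. Polynomials of lower degree give constants, and $1/(\lambda-a_\alpha)$ gives a multiple of $x_\alpha^{-2}$. Thus \eqref{rich} is equivalent to
\begin{equation}\label{v1}
V=b_0+b\sum_{\alpha=1}^n x_\alpha^2+\sum_{\alpha=1}^n\frac{b_\alpha}{x_\alpha^2}.
\end{equation}
For this potential, $H_1$ commutes with the well-known operators
\begin{equation}\label{ints}
\partial_{x_\alpha}^2+bx_\alpha^2+\frac{b_\alpha}{x_\alpha^2},\qquad
J_{\alpha\beta}=(x_\alpha\partial_{x_\beta}-x_\beta\partial_{x_\alpha})^2+\frac{b_\alpha x_\beta^2}{x_\alpha^2}+\frac{b_\beta x_\alpha^2}{x_\beta^2}.
\end{equation}
The symbol of $J_{12}$ is not diagonal in the coordinates $q_i$. So $J_{12}$ is additional in both settings.

Sphero-conical coordinates on $\mathbb S^n$ are defined by
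\[
\sum_{\alpha=1}^{n+1}\frac{x_\alpha^2}{\lambda-a_\alpha}=\frac{u(\lambda)}{P(\lambda)},\qquad f=-4P .
\]
In the same way, \eqref{rich} is equivalent to
\begin{equation}\label{v2}
V=b_0+\sum_{\alpha=1}^{n+1}\frac{b_\alpha}{x_\alpha^2},
\end{equation}
with the additional integrals $J_{\alpha\beta}$.

For every other separable potential, each operator commuting with $H_1$ is a polynomial in $H_1,\dots,H_n$, even locally. Examples are the quantum Garnier system, with $V=(\sum x_\alpha^2)^2+\sum a_\alpha x_\alpha^2$, and the quantum Neumann system, with $V=\sum a_\alpha x_\alpha^2$ on the sphere. For both of them $\deg fU=2n+1$.

\section{Parabolic coordinate system}\label{s7}

Paraboloidal coordinates in $\mathbb R^n$ are defined by
\[
\lambda-2x_n-\sum_{\alpha=1}^{n-1}\frac{x_\alpha^2}{\lambda-a_\alpha}=\frac{u(\lambda)}{P(\lambda)},\qquad f=4P .
\]
The functions $U=\lambda P$ and $U=\lambda^2P$ give $V=2x_n$ and $V=4x_n^2+\sum_{\alpha<n}x_\alpha^2$. Hence \eqref{rich} is equivalent to
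\begin{equation}\label{v3}
V=b_0+b_nx_n+b\Bigl(4x_n^2+\sum_{\alpha<n}x_\alpha^2\Bigr)+\sum_{\alpha<n}\frac{b_\alpha}{x_\alpha^2}.
\end{equation}
The operators \eqref{ints} with $\alpha,\beta<n$ are integrals, and $J_{12}$ is additional. This completes the proof of the Theorem.

The next function, $U=\lambda^3P$, gives the $n$-dimensional H\'enon--Heiles potential
\[
V=8x_n^3+4x_n\sum_{\alpha<n}x_\alpha^2+\sum_{\alpha<n}a_\alpha x_\alpha^2 .
\]
By the Theorem, it has no additional integral of any order.

\begin{remark}
The assumption $n\ge3$ cannot be dropped. On the plane, the Kepler potential separates in elliptic coordinates with its centre at a focus. Cases 1 and 2 of \cite{ts12} give further examples in parabolic coordinates.
\end{remark}

\section{Conclusion}

For $n\ge3$, the potentials \eqref{v1}, \eqref{v2} and \eqref{v3} obtained from the Richelot addition theorem exhaust the quantum superintegrable systems separable in these coordinates. They are known to be maximally superintegrable with second-order integrals \cite{kkm07,ts10}. So a separable Schr\"odinger operator of this type has either $n$ or $2n-1$ independent integrals, and integrals of higher order produce no new potentials.

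At a single energy our proof needs both inequalities \eqref{hyp}. It leaves open the single-energy problem for $n=3$ and for paraboloidal coordinates. We have also not treated degenerate coordinates, such as the spheroidal ones.

\end{document}
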